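# An Ostrowski Theorem for Quantum Circuits: Classifying and Axiomatising Compositional Distances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantitative monoidal algebra extends diagrammatic calculi with equations that hold up to an error. Its completeness theorems have so far been proved one distance at a time. We ask instead which distances a calculus can carry, and which sets of axioms are complete. We treat quantum circuits with ancillas and discarding, over any gate set defined over a number field that can express Clifford+Toffoli.

Our main tool is a local–global principle: a derivation that exists at every real place and modulo every ideal can be carried out by actual circuits, up to arbitrarily little noise. It follows that every compositional distance for which the identity can be approximated is equivalent, uniformly in the number of qubits, to a combination of the diamond distance, its Galois conjugates and congruences. On unitary circuits we classify all compositional distances up to a factor of 4. We then give necessary and sufficient conditions for completeness. As an application, the one-qubit axioms $(HT)^n=_{\theta_n}\mathrm{id}$, added to the exact equalities, completely axiomatise the Bures angle between arbitrary Clifford+T circuits.

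## 1 Introduction

An equational calculus for quantum circuits lets one certify that two circuits implement the same process by rewriting one into the other. Complete calculi are known both for the ZX-calculus and for circuits [8, 5]. In practice, however, a compiled circuit only approximates its specification. Its correctness is argued by replacing subcircuits one at a time and adding up the errors. Diagrammatic security proofs proceed in the same way [10, 3].

**Quantitative Axiomatisations.** Lobbia, Różowski, Sarkis and Zanasi [13] formalised this kind of argument, building on the quantitative algebra of Mardare, Panangaden and Plotkin [14]. Their theories have axioms $f=_\varepsilon g$. Each theory generates a *compositional distance*, that is, a pseudometric for which sequential and parallel composition are nonexpansive. They axiomatise total variation on stochastic matrices and leave quantum calculi to future work. Two questions arise for any calculus. Which compositional distances does it have? And how can one tell whether a given set of axioms is complete?

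**Discrete Gate Sets.** For a gate set such as Clifford+T, both questions have an arithmetic side. Replacing each $T$ by $T^5$ preserves all exact equalities, so the diamond distance measured after this replacement is compositional. So is the distance that records whether two circuits agree modulo a high power of $3$. If the axioms of a theory happen to be sound for one of these unphysical distances, then the theory cannot be complete for the physical one. We show that there are no other phenomena of this kind.

**Our Contribution.** We prove four results. The gate set may be Clifford+Toffoli, Clifford+T, any extension defined over a number field, or the set of all unitaries.

1. *A local–global principle* (Theorem 12). Suppose a sequence of rewrite steps connects two circuits at every real place, using arbitrary channels as contexts, and no congruence forbids it. Then it connects slightly depolarised versions of them using circuits alone.
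2. *A classification of distances* (Theorems 19 and 23). A compositional distance has circuits arbitrarily close to, but different from, the identity if and only if it is uniformly equivalent to one built from conjugates of the diamond distance and congruences. The equivalence does not depend on the number of qubits. On unitary circuits we classify all compositional distances, with no hypothesis, up to a factor of $4$. For Clifford+Toffoli, the ingredients are the diamond distance and one distance for each odd prime, in analogy with Ostrowski's list of absolute values on $\mathbb Q$.
3. *A criterion for completeness* (Theorems 25 and 26). We characterise the theories that prove all physically close circuits to be close. We also characterise the theories with unitary axioms that are exactly complete for the Bures angle, the arccosine of the channel fidelity.
4. *A one-gate axiomatisation* (Corollary 29). Every true bound on the Bures angle between Clifford+T circuits follows from the bounds on how close the powers of $HT$ are to the identity. This includes every true bound on the diamond distance between unitary circuits.

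Throughout, exact equality of circuits is taken as given. Our subject is the quantitative part of a theory.

**Synopsis.** Section 2 fixes notation and recalls the results we use. Section 3 proves the local–global principle, Section 4 the classification, and Section 5 the completeness criteria. Section 6 treats the powers of a single gate. Section 7 discusses related work and Section 8 concludes. The main theorems are proved in the body and the supporting lemmas in the appendix.

## 2 Preliminaries

**Channels and Circuits.** A *channel* $n\to m$ is a completely positive trace-preserving map from $n$ qubits to $m$ qubits. Fix a set $G$ of unitary gates that is closed under inverses. A *circuit* is a channel built by $\circ$ and $\otimes$ from gates, wires, swaps, preparation of $|0\rangle$ and discarding. We identify circuits that denote the same channel. A circuit is *unitary* if it has an inverse circuit.

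**Assumption 1.** The Clifford gates and the Toffoli gate are circuits. Either the entries of all gates lie in one number field, or $G$ consists of all unitaries.

In particular, fair bits, Boolean functions and Pauli measurements are circuits. We write $D$ for the circuit, of any type, that discards its input and returns the maximally mixed state. The *coin* $c_p$ is the state $(1-p)|0\rangle\langle0|+p|1\rangle\langle1|$, and its *bias* is $1-2p$.

**Two Physical Distances.** The *diamond distance* and the *Bures angle* of two channels are
$$\delta(\Phi,\Psi)=\tfrac12\|\Phi-\Psi\|_\diamond,\qquad B(\Phi,\Psi)=\arccos\min_\rho F\big((\Phi\otimes\mathrm{id})\rho,(\Psi\otimes\mathrm{id})\rho\big),$$
where $F(\rho,\rho')=\|\sqrt\rho\sqrt{\rho'}\|_1$. Both are metrics, and both are subadditive under $\circ$ and $\otimes$. They satisfy $1-\cos B\le\delta\le\sin B$, and $\delta=\sin B$ on unitary channels. Moreover, $\delta(\Phi,\Psi)$ is the largest difference in acceptance probability achieved by a test that uses the channel once. See [6, 25] for these facts. We also need the following.

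**Proposition 2.**

(a) Clifford+Toffoli circuits are dense in the channels of each type. This follows from universality [11] and Stinespring's theorem.

(b) [24, Section 4] Let $J$ denote the Choi matrix. Then $\delta(\Phi,\Psi)$ is the minimum of $\|\mathrm{Tr}_{\rm out}Z\|_\infty$ over $Z\ge0$ with $Z\ge J(\Psi-\Phi)$.

(c) [2, 26] Any two channels $\Phi,\Psi$ of the same type have Stinespring isometries $V,W$, with a common environment, such that $V^\dagger W+W^\dagger V\ge2\cos B(\Phi,\Psi)$.

(d) [4] A contraction $C$ on $\mathcal H$ with $C+C^\dagger\ge\mu$, where $\mu\in\mathbb R$, is the upper left block of a unitary $U$ on $\mathcal H\oplus\mathcal H$ with $U+U^\dagger\ge\mu$.

**The Ring of a Gate Set.** We represent a channel $\Phi\colon n\to m$ by its real *transfer matrix*
$$\Phi_{uv}=2^{-n}\,\mathrm{Tr}\big(u\,\Phi(v)\big),$$
indexed by Pauli strings $u,v$. Then $\circ$ and $\otimes$ become the matrix product and the Kronecker product. Let $A\subseteq\mathbb R$ be the ring generated by the entries of all circuits. It contains $\frac12$, the bias of the conjunction of two fair bits.

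Let $\Omega$ be the set of ring homomorphisms $\sigma\colon A\to\mathbb R$, called *real places*, and let $\iota\in\Omega$ be the inclusion. Applying $\sigma$ to the entries of a circuit $\Phi$ gives its *conjugate* $\Phi^\sigma$. For $x\in A$ put $\|x\|=\max_\sigma|\sigma(x)|$. For a matrix over $A$, $\|\cdot\|$ is the maximum over its entries.

**Lemma 3.**

(a) The set $\Omega$ is finite and its elements are injective. Every nonzero ideal of $A$ has finite index, and its image in $\mathbb R^\Omega$ is dense.

(b) Every conjugate of a circuit is a channel. Conjugation preserves $\circ$ and $\otimes$, preserves unitarity, and fixes Clifford+Toffoli circuits.

(c) For $x_1,\dots,x_k\in A$ there is a constant $C$ such that every $y$ in the ideal $(x_1,\dots,x_k)$ can be written as $\sum_ja_jx_j$ with $a_j\in A$ and $\|a_j\|\le C\|y\|$.

**Example 4.** For Clifford+Toffoli, $A=\mathbb Z[1/2]$ and $\Omega=\{\iota\}$. For Clifford+T, $A=\mathbb Z[1/\sqrt2]$ has a second real place $\sqrt2\mapsto-\sqrt2$, which replaces $T$ by $T^5$. For the set of all unitaries, $A=\mathbb R$ and $\Omega=\{\iota\}$.

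A *pair* $P=(\Phi,\Psi)$ consists of two channels of the same type, and $P^{\rm op}=(\Psi,\Phi)$. For a pair of circuits we put $\delta_\sigma(P)=\delta(P^\sigma)$ and $B_\sigma(P)=B(P^\sigma)$. We write $I(P)$ for the ideal generated by the entries of $\Psi-\Phi$, and say that $P$ *holds modulo* $\mathfrak a$ if $I(P)\subseteq\mathfrak a$.

## 3 A Local–Global Principle for Derivations

### 3.1 Background: Quantitative Theories

We use the theories of [13] over the Lawvere quantale, with the symmetry rule and with errors adding under both compositions. It is convenient to present their derivations as sequences of rewrite steps.

**Definition 5.** A *context* is an operation $K[\Theta]=C_2\circ(\Theta\otimes\mathrm{id})\circ C_1$. It is a context *over circuits* or *over channels* according to the nature of $C_1$ and $C_2$. The pair $K[P]=(K[\Phi],K[\Psi])$ is an *instance* of $P=(\Phi,\Psi)$.

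A list of pairs $L=(P_1,\dots,P_k)$ *derives* a pair $Q$ if there are $\Theta_0,\dots,\Theta_k$ such that $Q=(\Theta_0,\Theta_k)$ and each $(\Theta_{j-1},\Theta_j)$ is an instance of $P_j$.

Contexts compose, so a list that derives $Q$ derives every instance of $Q$. A context may also feed a fixed state to its argument and discard the result. Hence constant operations are contexts, and a list that derives $Q$ still does so after we *pad* it with extra pairs. Contexts over circuits act $A$-linearly, so $I(K[P])\subseteq I(P)$.

For a list $L$ and a numerical function $d$ on pairs, we write $I(L)=\sum_jI(P_j)$ and $d(L)=\sum_jd(P_j)$.

**Definition 6.** A *compositional distance* $d$ assigns to each type a $[0,\infty]$-valued pseudometric on its circuits, such that $d(K[P])\le d(P)$ for every context $K$ over circuits.

A *theory* $E$ is a set of axioms $\Phi=_\varepsilon\Psi$ between circuits. We call $\varepsilon$ the *cost* of the axiom, and allow axioms to be used in both directions. We let $d_E(Q)$ be the infimum of the total costs of the lists of axioms that derive $Q$ over circuits.

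By the triangle inequality, a pseudometric is compositional exactly when it is subadditive under $\circ$ and $\otimes$. Compositional distances are therefore the enrichments considered in [13].

**Lemma 7.** The function $d_E$ is the largest compositional distance that satisfies the axioms of $E$. The judgement $\Phi=_\varepsilon\Psi$ follows from $E$ and the exact equalities, by the rules of [13], if and only if $d_E(\Phi,\Psi)\le\varepsilon$.

We call $E$ *sound* for $d$ if $d\le d_E$, and *complete* for $d$ if moreover $d_E=d$.

### 3.2 Building Contexts

Classical control lets us form mixtures of contexts while using the argument only once.

**Lemma 8.**

(a) For circuits $\Theta_0,\Theta_1$ of the same type, some context over circuits sends every coin $c_p$ to $(1-p)\Theta_0+p\Theta_1$. The same holds over channels.

(b) If $c_p$ is a circuit and $K_0,K_1$ are contexts over circuits of the same type, then so is $(1-p)K_0+pK_1$.

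(c) If $p\in A$ and $0<\sigma(p)<1$ for all $\sigma\in\Omega$, then $c_p$ is a circuit.

Mixing with coins whose conjugates are very different lets a single context imitate unrelated contexts at the different places.

**Lemma 9.** Let $P$ be a pair of circuits. For each $\sigma\in\Omega$, let $Q_\sigma$ be an instance of $P^\sigma$ over channels, with all $Q_\sigma$ of the same type. For every $\gamma>0$ there is a context $K$ over circuits such that $K[P]^\sigma$ is entrywise within $\gamma$ of $Q_\sigma$ for all $\sigma$.

The next lemma removes the remaining error exactly. A *displacement* is a matrix over $A$ whose row indexed by the identity Pauli string is zero. The difference of two circuits is a displacement.

**Lemma 10.** Fix a pair of circuits $P$ and a target type. There is $c>0$ with the following property. If $Y,Z$ are displacements of the target type, $\|Y\|,\|Z\|<c$, and the entries of $Z-Y$ lie in $I(P)$, then $(D+Y,D+Z)$ is an instance of $P$ over circuits.

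### 3.3 From Local to Global

**Definition 11.** A list $L$ of pairs of circuits derives a pair of circuits $Q$ *locally* if $I(Q)\subseteq I(L)$ and, for each $\sigma\in\Omega$, the list $L^\sigma$ derives $Q^\sigma$ over channels.

The first condition says that $Q$ holds modulo every ideal modulo which $L$ holds. In the second, the contexts used at different places need not be related.

A *noise level* is an element $\eta\in A$ with $0<\sigma(\eta)\le\frac12$ for all $\sigma$. We put
$$N_\eta=(c_0,c_\eta),\qquad\Phi_\eta=(1-\eta)\Phi+\eta D.$$

**Theorem 12 (Local–global principle).** If $L$ derives $Q=(\Phi,\Psi)$ over circuits, then it derives $Q$ locally. Conversely, if $L$ derives $Q$ locally, then $L$ derives $(\Phi_\eta,\Psi_\eta)$ over circuits for every noise level $\eta$. In that case every compositional distance satisfies
$$d(Q)\le d(L)+2d(N_\eta).\tag{1}$$

*Proof.* A derivation over circuits can be conjugated, and summing its steps gives $I(Q)\subseteq I(L)$. This proves the first claim.

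For the converse, write $L=(P_1,\dots,P_k)$ and $P_j=(\Phi_j,\Psi_j)$. For each $\sigma$, fix the channels $\Theta_{\sigma,0},\dots,\Theta_{\sigma,k}$ of a derivation of $Q^\sigma$. Let $\gamma>0$. By Lemma 9 there are contexts $K_j$ over circuits such that $K_j[P_j]^\sigma$ is within $\gamma$ of $(\Theta_{\sigma,j-1},\Theta_{\sigma,j})$ for all $\sigma$. Below, the constants in $O(\gamma)$ depend only on $L$.

*Closing the gaps.* Put
$$\Delta_j=K_j[\Psi_j]-K_j[\Phi_j],\qquad W=\Psi-\Phi-\sum_j\Delta_j.$$
The local derivations telescope, so $\|W\|\le2k\gamma$. The entries of $W$ lie in $I(L)$, because $I(Q)\subseteq I(L)$. Apply Lemma 3(c) to each entry of $W$, taking the entries of all the $\Psi_j-\Phi_j$ as generators. This gives $W=\sum_jW_j$, where $W_j$ is a displacement with entries in $I(P_j)$ and $\|W_j\|=O(\gamma)$. Define
$$\Xi_j=\Phi+\sum_{i\le j}(\Delta_i+W_i),\qquad Y_j=\Xi_{j-1}-K_j[\Phi_j],\qquad Z_j=\Xi_j-K_j[\Psi_j].$$
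Then $\Xi_0=\Phi$, $\Xi_k=\Psi$, and $\Xi_j^\sigma=\Theta_{\sigma,j}+O(\gamma)$. Thus $Y_j$ and $Z_j$ are displacements of norm $O(\gamma)$, and $Z_j-Y_j=W_j$.

*Realising the corrections.* Choose a power $\xi$ of $\frac12$ with $\xi<2\sigma(\eta)$ for all $\sigma$, and put $\kappa=2(1-\eta)/\xi\in A$. Neither depends on $\gamma$. For small enough $\gamma$, Lemma 10 gives contexts $K_j'$ over circuits with
$$K_j'[P_j]=(D+\kappa Y_j,\ D+\kappa Z_j).$$
By Lemma 8, the following is a context over circuits:
$$M_j=\tfrac12\big((1-2\eta+\xi)K_j+(2\eta-\xi)D\big)+\tfrac12\big((1-\xi)K_j+\xi K_j'\big).$$
It equals $(1-\eta)K_j+(\eta-\frac\xi2)D+\frac\xi2K_j'$. Therefore
$$M_j[P_j]=\big((1-\eta)\Xi_{j-1}+\eta D,\ (1-\eta)\Xi_j+\eta D\big),$$
and these instances form a derivation of $(\Phi_\eta,\Psi_\eta)$.

Finally, $(\Phi,\Phi_\eta)$ and $(\Psi,\Psi_\eta)$ are instances of $N_\eta$ by Lemma 8(a). This gives (1). ∎

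The noise term in (1) disappears under a weak hypothesis.

**Definition 13.** A compositional distance *admits approximation* if for every $\varepsilon>0$ there are $n$ and a circuit $\Theta\ne\mathrm{id}_n$ with $d(\mathrm{id}_n,\Theta)<\varepsilon$.

**Lemma 14.** For every circuit $\Theta\ne\mathrm{id}_n$ of type $n\to n$ there is a noise level $\eta$ such that $N_\eta$ is an instance of $(\mathrm{id}_n,\Theta)$ over circuits. Moreover, $d$ admits approximation if and only if $\inf_\eta d(N_\eta)=0$.

Theorem 12 now gives an exact local formula for derivable distances.

**Corollary 15.** If $d_E$ admits approximation, then $d_E(Q)$ is the infimum of the total costs of the lists of axioms that derive $Q$ locally.

## 4 Classification of Compositional Distances

### 4.1 Arbitrary Circuits

At a real place, a little noise allows any pairs to simulate any other pair, at a rate that does not depend on the types.

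**Lemma 16.** Let $L$ be a list of pairs of channels, $Q$ a pair of channels, and $\eta\in(0,\frac12]$ a real number. If $2\delta(Q)\le\eta\,\delta(L)$, then the list $(N_\eta,L,N_\eta^{\rm op})$ derives $Q$ over channels.

Applying this at each place and then using (1), we obtain the following.

**Corollary 17.** Let $L$ and $Q$ consist of circuits, and let $\eta$ be a noise level. Suppose that $I(Q)\subseteq I(L)$ and that $2\delta_\sigma(Q)\le\sigma(\eta)\,\delta_\sigma(L)$ for all $\sigma$. Then every compositional distance satisfies $d(Q)\le d(L)+4d(N_\eta)$.

**Definition 18.** Let $S\subseteq\Omega$, and let $A=\mathfrak a_0\supseteq\mathfrak a_1\supseteq\cdots$ be nonzero ideals. The associated *adelic distance* is
$$d_{S,\mathfrak a}(Q)=\max\Big\{\max_{\sigma\in S}\delta_\sigma(Q),\ \inf\{2^{-k}:I(Q)\subseteq\mathfrak a_k\}\Big\},$$
where an empty maximum is $0$.

Both terms are compositional distances, and hence so is $d_{S,\mathfrak a}$. Two distances $d,d'$ are *uniformly equivalent* if $d(Q_l)\to0\iff d'(Q_l)\to0$ for every sequence of pairs $Q_l$. The types of the $Q_l$ may vary, so this notion is uniform in the number of qubits.

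**Theorem 19 (Ostrowski theorem for circuits).** A compositional distance admits approximation if and only if it is uniformly equivalent to an adelic distance $d_{S,\mathfrak a}$. The set $S$ is unique. The chain is unique up to mutual refinement: each ideal of either chain contains an ideal of the other.

*Proof.* Suppose that $d$ admits approximation. For $k\ge1$, let $\mathfrak a_k$ be the sum of the ideals $I(P)$ with $d(P)<1/k$. These ideals are nonzero. Let $S$ be the set of places $\sigma$ such that $d(P_l)\to0$ always implies $\delta_\sigma(P_l)\to0$. By construction, $d(Q_l)\to0$ implies $d_{S,\mathfrak a}(Q_l)\to0$.

For the reverse implication, fix $\varepsilon>0$ and choose a noise level $\eta$ with $d(N_\eta)<\varepsilon$. The ideal $I(N_\eta)=(\eta)$ has finite index $r$. Take $k>r/\varepsilon$ and build a list $L$ as follows.

- Start with $N_\eta$.
- While $I(L)$ does not contain $\mathfrak a_k$, append a pair $P$ with $d(P)<1/k$ that strictly enlarges $I(L)$. Fewer than $r$ pairs are appended, and they contribute less than $\varepsilon$ to $d(L)$.
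- For each $\sigma\notin S$ there is $t>0$ such that pairs with $\delta_\sigma\ge t$ can have arbitrarily small $d$. Append $\lceil2/(t\sigma(\eta))\rceil$ copies of such a pair, chosen so that together they contribute less than $\varepsilon$ to $d(L)$.

Let $Q$ be any pair with $I(Q)\subseteq\mathfrak a_k$ and $\delta_\sigma(Q)\le\sigma(\eta)^2/2$ for all $\sigma\in S$. For $\sigma\in S$ we have $\delta_\sigma(L)\ge\delta_\sigma(N_\eta)=\sigma(\eta)$. For $\sigma\notin S$ we have $\sigma(\eta)\delta_\sigma(L)\ge2\ge2\delta_\sigma(Q)$. Corollary 17 therefore gives $d(Q)\le(|\Omega|+6)\varepsilon$. This proves uniform equivalence.

Conversely, by Lemma 3(a) every nonzero ideal contains noise levels of arbitrarily small norm. So adelic distances admit approximation, and so does any distance uniformly equivalent to one.

For uniqueness, consider the pairs $Q_x=(c_{1/2},c_{1/2+x})$ with $x\in A$ and $\|x\|<\frac12$. They satisfy $I(Q_x)=(x)$ and $\delta_\sigma(Q_x)=|\sigma(x)|$. Since $2$ is invertible, every ideal is generated by its elements of small norm. Hence the ideals $I(Q)$ with $d_{S,\mathfrak a}(Q)\le2^{-k}$ sum to exactly $\mathfrak a_k$. This determines the chain up to mutual refinement.

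If $\sigma\notin S$, choose $x_k\in\mathfrak a_k$ tending to $\frac14$ at $\sigma$ and to $0$ at all other places. Then $d_{S,\mathfrak a}(Q_{x_k})\to0$ but $\delta_\sigma(Q_{x_k})\not\to0$. No such sequence of pairs exists for $\sigma\in S$, so $S$ is determined. ∎

For Clifford+Toffoli and Clifford+T, the ring $A$ is a principal ideal domain. A chain up to mutual refinement is then the same as a choice of exponent in $\mathbb N\cup\{\infty\}$ for each prime of $A$.

**Corollary 20.**

(a) Let $G$ be the set of all unitaries. Every nonzero compositional distance that admits approximation is uniformly equivalent to $\delta$.

(b) Let $d\neq0$ admit approximation, and suppose that $c_0$ and $c_1$ are joined by finite chains with arbitrarily small steps. For Clifford+Toffoli, $d$ is uniformly equivalent to $\delta$. For Clifford+T, it is uniformly equivalent to $\delta$, to its conjugate, or to the maximum of the two.

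(c) A monoidal congruence on circuits that identifies an identity with another circuit is congruence modulo an ideal of $A$.

*Proof.* In (a), $A$ is a field with one real place. In (b), summing the steps of the chains gives $\mathfrak a_k=A$ for all $k$. In both cases Theorem 19 applies.

For (c), let $d$ be $0$ on related pairs and $\infty$ on the others. Let $\mathfrak a$ be the sum of the ideals of the related pairs. By Lemma 14, some $N_\eta$ is related. If $I(Q)\subseteq\mathfrak a$, then $I(Q)\subseteq I(L)$ for a finite list $L$ of related pairs. After adding enough copies of $N_\eta$ to $L$, Corollary 17 gives $d(Q)=0$. ∎

**Remark 21.** A compositional distance can be nondiscrete without admitting approximation. An example is the Thompson metric used in differential privacy, the least $r\ge 0$ for which $e^r\Phi-\Psi$ and $e^r\Psi-\Phi$ are completely positive. It places each unitary circuit at infinite distance from every other circuit.

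### 4.2 Unitary Circuits

Pairs of unitary channels simulate other pairs at a real place without any noise or loss.

**Lemma 22.** Let $P_1,\dots,P_k$ be pairs of unitary channels, and let $Q$ be any pair of channels with $B(Q)\le2\sum_jB(P_j)$. Then $(P_1,P_1,\dots,P_k,P_k)$ derives $Q$ over channels.

The *profile* of a pair of circuits is $\pi(Q)=\big((B_\sigma(Q))_{\sigma\in\Omega},\,I(Q)\big)$. It lies in the commutative monoid of all $(t,\mathfrak a)$ with $t\in[0,\infty)^\Omega$ and $\mathfrak a$ an ideal of $A$. Addition is componentwise, and the order is given by $\le$ and $\subseteq$.

A *gauge* is a monotone subadditive map $\varphi$ from this monoid to $[0,\infty]$ with $\varphi(0)=0$. Profiles are symmetric, obey the triangle inequality, and decrease under contexts. So every gauge defines a compositional distance $\varphi\circ\pi$.

**Theorem 23.** For every compositional distance $d$ there is a gauge $\varphi$ such that
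$$\varphi(\pi(Q))\le d(Q)\le4\,\varphi(\pi(Q))$$
for all pairs $Q$ of unitary circuits. The upper bound holds for all pairs of circuits.

*Proof.* Let $\varphi(x)$ be the infimum of $d(L)$ over the lists $L=(P_1,\dots,P_k)$ of unitary pairs with $x\le\sum_j\pi(P_j)$. This is a gauge, and one-element lists give the lower bound.

Now let $\pi(Q)\le\sum_j\pi(P_j)$. Delete from $L$ every pair with equal components. If nothing remains, then $I(Q)=0$ and $d(Q)=0$. Otherwise, composing $P_1$ with the inverse of its first component and applying Lemma 14 gives a noise level with $d(N_\eta)\le d(P_1)$. By Lemma 22, the doubled list derives $Q$ locally. Hence (1) gives $d(Q)\le2d(L)+2d(P_1)\le4d(L)$. ∎

## 5 Complete Theories

### 5.1 Obstructions to Completeness

**Definition 24.** A theory $E$ is *qualitatively complete* if for every $\varepsilon>0$ there is $t>0$ such that $\delta(Q)\le t$ implies $d_E(Q)\le\varepsilon$, for pairs $Q$ of all types.

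The theory is *obstructed at a nonzero prime ideal* $\mathfrak p$ if there is $c>0$ such that every axiom of cost less than $c$ holds modulo $\mathfrak p$. It is *obstructed at a real place* $\sigma\ne\iota$ if there is $c>0$ such that every axiom $\Phi=_\varepsilon\Psi$ has $\varepsilon\ge c\,\delta_\sigma(\Phi,\Psi)$. It is *unobstructed* if it has no obstruction of either kind.

Each obstruction concerns one place at a time and refers only to the axioms.

**Theorem 25.** A theory $E$ is qualitatively complete if and only if it is unobstructed and $d_E$ admits approximation. In that case $d_E(Q)$ is the infimum of the total costs of the lists of axioms that derive $Q$ over channels.

The last statement says that such a theory proves exactly the same bounds over $G$ as it would if all unitaries were available as gates.

*Proof.* Suppose that $E$ is qualitatively complete. Then $d_E$ admits approximation, because $\delta$ does. An obstruction at $\mathfrak p$ would give, by Lemma 7, $d_E\ge c$ on all pairs that fail modulo $\mathfrak p$. This is impossible, since the pairs $N_{2^{-l}}$ are among them. An obstruction at $\sigma$ would give $d_E\ge c\,\delta_\sigma$. This is impossible too, since there are noise levels tending to $0$ at $\iota$ and to $\frac14$ at $\sigma$.

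Conversely, fix $\varepsilon>0$ and a noise level $\eta$ with $d_E(N_\eta)<\varepsilon$. Build a list $L$ as follows.

- Start with $N_\eta$.
- Only finitely many primes contain $\eta$. For each of them, append an axiom that fails modulo that prime, keeping the total cost below $\varepsilon$. Now $I(L)=A$.
- For each $\sigma\ne\iota$, choose an axiom $P$ of cost less than $c\,\delta_\sigma(P)$, where $c=\varepsilon/(1+2/\sigma(\eta))$. Append $\lceil2/(\sigma(\eta)\delta_\sigma(P))\rceil$ copies of it. Since $\delta_\sigma(P)\le1$, they cost less than $\varepsilon$ in total.

Thus $d_E(L)\le(|\Omega|+1)\varepsilon$, and $\sigma(\eta)\delta_\sigma(L)\ge2$ for all $\sigma\ne\iota$. By Corollary 17, $\delta(Q)\le\eta^2/2$ implies $d_E(Q)\le(|\Omega|+5)\varepsilon$. So $E$ is qualitatively complete.

Finally, let $Q$ be any pair of circuits, and let $L'$ be a list of axioms that derives $Q$ over channels. We claim that $(L',N_\eta,L,N_\eta^{\rm op})$ derives $Q$ locally. Its ideal is $A$. At $\iota$ we use $L'$ and pad. At the other places we use Lemma 16 and pad. By (1), $d_E(Q)$ is at most the cost of $L'$ plus $(|\Omega|+5)\varepsilon$, and $\varepsilon$ was arbitrary. The opposite inequality holds because a derivation over circuits is also one over channels. ∎

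### 5.2 Axiomatising the Bures Angle

A theory that is sound for $B$ is *tight* if for every $\gamma>0$ it has an axiom $P$ with $B(P)>0$ whose cost is at most $\min\{\gamma,(1+\gamma)B(P)\}$.

**Theorem 26.** Let $E$ be sound for $B$, and suppose that its axioms relate unitary circuits. Then $E$ is complete for $B$, on all circuits, if and only if it is unobstructed and tight.

*Proof.* Let $E$ be unobstructed and tight. Tightness implies that $d_E$ admits approximation, so Theorem 25 applies. Given $Q$ and $\gamma$, take an axiom $P$ as in the definition of tightness, and put $k=\lceil B(Q)/(2B(P))\rceil$. By Lemma 22, $2k$ copies of $P$ derive $Q$ over channels. They cost at most $(1+\gamma)B(Q)+2\gamma$. Letting $\gamma\to0$ gives $d_E(Q)\le B(Q)$.

Conversely, let $d_E=B$. Since $1-\cos B\le\delta$, the theory is qualitatively complete, and hence unobstructed. Given $\gamma$, choose $Q$ with $0<(1+\gamma)B(Q)<\gamma$, and a list $L$ of axioms that derives $Q$ at cost less than $(1+\gamma)B(Q)$. As $B(Q)\le B(L)$, some axiom $P$ in $L$ costs less than $(1+\gamma)B(P)$. This axiom has $B(P)>0$ and costs less than $\gamma$. ∎

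**Example 27.** If $G$ is the set of all unitaries, no obstruction is possible. So the axioms $\mathrm{diag}(e^{i\theta},e^{-i\theta})=_\theta\mathrm{id}$, for $0<\theta\le\pi/2$, are complete for $B$. Here the exact equalities are supplied by the complete equational theory of circuits with discarding in [5].

If $G$ is Clifford+T, consider the theory of *all* true bounds on $B$ between Clifford+Toffoli circuits. Conjugation fixes its axioms, so it is obstructed at the second real place and is incomplete.

## 6 Case Study: The Powers of a Single Gate

Let $G$ be Clifford+T, and let $\sigma$ be its second real place. Let $g$ be a product of $H$ and $T$ gates such that no positive power of $g$ is a scalar. Consider the theory
$$E_g=\{\,g^n=_{\theta_n}\mathrm{id}\ :\ n\ge1\,\},\qquad\theta_n=B(g^n,\mathrm{id})=\arccos\tfrac12|\mathrm{Tr}\,g^n|.$$

**Theorem 28.** The theory $E_g$ is complete for the Bures angle on all Clifford+T circuits if and only if $I(g,\mathrm{id})=A$ and $|\mathrm{Tr}\,g|^2$ is irrational.

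*Proof.* The transfer matrix of $g$ has eigenvalues $1,1,\lambda,\lambda^{-1}$ on the unit circle, and its trace is $|\mathrm{Tr}\,g|^2$. Let $1,1,\mu,\mu^{-1}$ be the eigenvalues of its conjugate. Then
$$\theta_n=\tfrac12|\arg\lambda^n|,\qquad\delta_\sigma(g^n,\mathrm{id})=\tfrac12|\mu^n-1|.$$
As $\lambda$ is not a root of unity, the $\theta_n$ are positive, and they accumulate at $0$ along every arithmetic progression. So $E_g$ is tight. By Theorem 26 it remains to examine the obstructions.

*Primes.* If $I(g,\mathrm{id})\subseteq\mathfrak p$, then every axiom holds modulo $\mathfrak p$, which is an obstruction. Otherwise, let $r$ be the order of the transfer matrix over the finite field $A/\mathfrak p$. The axioms with $n\equiv1\pmod r$ fail modulo $\mathfrak p$ and have arbitrarily small costs. Hence there is no obstruction at any prime exactly when $I(g,\mathrm{id})=A$.

*The second real place.* If $|\mathrm{Tr}\,g|^2$ is rational, then $\mu=\lambda^{\pm1}$. So $\delta_\sigma(g^n,\mathrm{id})=\sin\theta_n\le\theta_n$, which is an obstruction.

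Conversely, suppose that $E_g$ is obstructed at $\sigma$. The closure of $\{(\lambda^n,\mu^n):n\ge1\}$ is a compact subgroup of the torus, and it projects onto the first circle. By the obstruction, it contains no point $(1,z)$ with $z\ne1$. It is therefore the graph of a continuous character, so $\mu=\lambda^a$ for some $a\in\mathbb Z$.

An automorphism of $\overline{\mathbb Q}$ extending $\sigma$ exchanges $\{\lambda^{\pm1}\}$ and $\{\mu^{\pm1}\}$. Applying it gives $\lambda=\mu^{\pm a}=\lambda^{\pm a^2}$, so $a=\pm1$. The trace $2+\lambda+\lambda^{-1}$ is then fixed by $\sigma$, and hence rational. ∎

**Corollary 29.** For all Clifford+T circuits $\Phi,\Psi$ of the same type, the judgement $\Phi=_\varepsilon\Psi$ follows from the exact equalities and the axioms
$$(HT)^n=_{\theta_n}\mathrm{id}\qquad(n\ge1)$$
if and only if $B(\Phi,\Psi)\le\varepsilon$. For unitary circuits and $\varepsilon\le\pi/2$, this is equivalent to $\delta(\Phi,\Psi)\le\sin\varepsilon$.

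*Proof.* We have $|\mathrm{Tr}\,HT|^2=1-1/\sqrt2$. This number is irrational. It is also not an algebraic integer, so $\lambda$ is not a root of unity. Conjugation by $HT$ sends the Pauli matrix $Z$ to $X$, so the $(Z,Z)$ entries of the transfer matrices of $HT$ and $\mathrm{id}$ differ by $1$. Hence $I(HT,\mathrm{id})=A$. Now apply Theorem 28 and Lemma 7. ∎

If we keep only the exponents divisible by the order of $HT$ modulo $3$, the theory is still sound and tight. It is nevertheless incomplete, because it is obstructed at $3$.

## 7 Comparison with Related Work

**Quantitative axiomatisations.** The framework comes from [13], which axiomatises total variation. Later work treats relative entropy and Rényi divergences [22], and the behavioural distance of nondeterministic processes [21]. Each of these gives a complete theory for a chosen classical distance. Houghton-Larsen [7] studies metrics on monoidal theories, including quantum channels. We know of no earlier classification of the compositional distances on quantum circuits, nor of a general criterion for their axiomatisation.

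**Monotone metrics.** Petz [17] classified the monotone Riemannian metrics on quantum states. Closest to our analysis at a real place is Regula's theorem [19], which builds on ideas of Matsumoto [15]. It states that the trace distance is the only monotone metric on states that agrees with total variation on commuting states. Its proof adds noise and then subdivides a line segment. Lemma 16 follows the same plan for channels, with the noise chosen so that the number of steps does not depend on the dimension. Theorem 19 prescribes no values of the distance and applies to discrete gate sets, where the conjugate and congruence distances appear.

The description of the Bures angle through unitary extensions, used in Lemma 22, is due to Yuan and Fung [26]. Palsberg, Huang and Almanei [16] consider axioms on distances under which Clifford+T is universal.

**Arithmetic.** Polterovich, Shalom and Shem-Tov [18] show that every conjugation-invariant norm on certain arithmetic groups is discrete or precompact. Avni and Meiri [1] study the related problem of conjugacy width in arithmetic orthogonal groups. Theorems 19 and 23 are rigidity statements in that spirit, and Corollary 20(c) resembles the congruence subgroup property. Our results cover all widths at once and include noninvertible processes. They rely on ancillas and discarding, so they do not imply norm rigidity for a fixed group.

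Galois conjugation is a standard tool in Clifford+T synthesis [20]. Nonstandard interpretations that multiply phases were used in [23] to prove an incompleteness result for the ZX-calculus. The necessity half of Theorem 25 is an argument of that kind.

## 8 Conclusions

Approximate reasoning about quantum circuits splits into one problem about channels at each real place and one inclusion of ideals. This determines the possible notions of approximation and shows which theories capture the physical one.

Three limitations remain. Our derivations use discarding even when their endpoints are unitary, and we do not know whether Corollary 29 has an analogue without it. We give no bound on the size of the intermediate circuits. Finally, gate sets with transcendental parameters can have infinitely many real places. Averages of the $\delta_\sigma$ then give further compositional distances, which we have not classified.

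## References

1. N. Avni and C. Meiri. Conjugacy width in uniform higher rank arithmetic groups of orthogonal type. arXiv:2304.13173.
2. V. P. Belavkin, G. M. D'Ariano and M. Raginsky. Operational distance and fidelity for quantum channels. *J. Math. Phys.* 46, 2005.
3. S. Breiner, C. A. Miller and N. J. Ross. Graphical methods in device-independent quantum cryptography. *Quantum* 3:146, 2019.
4. M.-D. Choi and C.-K. Li. Constrained unitary dilations and numerical ranges. *J. Operator Theory* 46:435–447, 2001.
5. A. Clément, N. Delorme, S. Perdrix and R. Vilmart. Quantum circuit completeness: extensions and simplifications. *CSL*, 2024.
6. A. Gilchrist, N. K. Langford and M. A. Nielsen. Distance measures to compare real and ideal quantum processes. *Phys. Rev. A* 71:062310, 2005.
7. N. G. Houghton-Larsen. *A Mathematical Framework for Causally Structured Dilations and its Relation to Quantum Self-Testing*. PhD thesis, Copenhagen, 2021.
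8. E. Jeandel, S. Perdrix and R. Vilmart. Completeness of the ZX-calculus. arXiv:1903.06035.
9. M. S. Keane and G. L. O'Brien. A Bernoulli factory. *ACM Trans. Model. Comput. Simul.* 4:213–219, 1994.
10. A. Kissinger, S. Tull and B. Westerbaan. Picture-perfect quantum key distribution. arXiv:1704.08668.
11. A. Yu. Kitaev, A. H. Shen and M. N. Vyalyi. *Classical and Quantum Computation*. AMS, 2002.
12. J.-L. Krivine. Anneaux préordonnés. *J. Analyse Math.* 12:307–326, 1964.
13. G. Lobbia, W. Różowski, R. Sarkis and F. Zanasi. Quantitative monoidal algebra: axiomatising distance with string diagrams. arXiv preprint, October 2024.
14. R. Mardare, P. Panangaden and G. Plotkin. Quantitative algebraic reasoning. *LICS*, 2016.
15. K. Matsumoto. Reverse test and quantum analogue of classical fidelity and generalized fidelity. arXiv:1006.0302.
16. J. Palsberg, K. Huang and A. Almanei. Distance-independent universality of Clifford+T. arXiv:2610.03364.
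17. D. Petz. Monotone metrics on matrix spaces. *Linear Algebra Appl.* 244:81–96, 1996.
18. L. Polterovich, Y. Shalom and Z. Shem-Tov. Norm rigidity for arithmetic and profinite groups. arXiv:2105.04125.
19. B. Regula. Trace distance as the unique extension of total variation distance. arXiv:2612.00150.
20. N. J. Ross and P. Selinger. Optimal ancilla-free Clifford+T approximation of z-rotations. *Quantum Inf. Comput.* 16:901–953, 2016.
21. W. Różowski, R. Piedeleu, A. Silva and F. Zanasi. A diagrammatic axiomatisation of behavioural distance of nondeterministic processes. arXiv:2604.27268.
22. R. Sarkis and F. Zanasi. Complete diagrammatic axiomatisations of relative entropy. *MFPS*, 2026. arXiv:2603.04530.
23. C. Schröder de Witt and V. Zamdzhiev. The ZX-calculus is incomplete for quantum mechanics. *QPL*, 2014.
24. J. Watrous. Semidefinite programs for completely bounded norms. *Theory of Computing* 5:217–238, 2009.
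25. J. Watrous. *The Theory of Quantum Information*. Cambridge University Press, 2018.
26. H. Yuan and C.-H. F. Fung. Fidelity and Fisher information on quantum channels. arXiv:1506.00819.

## Appendix

### A Proofs of Section 2

*Proof of Lemma 3.* (a) If $A=\mathbb R$, the only ring endomorphism is the identity and the only nonzero ideal is $A$. Otherwise $\mathbb F=\mathbb QA$ is a number field. A nonzero ideal $\mathfrak a$ spans $\mathbb F$ over $\mathbb Q$, so it contains a $\mathbb Q$-basis of $\mathbb F$ and a positive integer $r$. The kernel of a real place contains no positive integer, so it is zero. The real places are thus the restrictions of the real embeddings of $\mathbb F$.

Distinct embeddings are linearly independent, so the image of $\mathfrak a$ spans $\mathbb R^\Omega$. This image is a $\mathbb Z[1/2]$-module, and is therefore dense. Every finitely generated additive subgroup of $A$ has rank at most $[\mathbb F:\mathbb Q]$, so its image in $A/rA$ has at most $r^{[\mathbb F:\mathbb Q]}$ elements. Hence $A/rA$ is finite, and so is $A/\mathfrak a$.

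(b) Conjugation preserves matrix and Kronecker products and fixes rational entries. In particular it fixes preparation, discarding, swaps and the Clifford+Toffoli gates. A real transfer matrix of type $n\to n$ represents a unitary channel exactly when the corresponding map is a unital algebra homomorphism. Products of Pauli strings have coefficients in $\mathbb Z[i]$, so this condition is a system of polynomial equations over $\mathbb Z$ in the entries. It is therefore preserved by $\sigma$. The conjugates of all generators are thus channels, and the claim follows.

(c) We may assume $y\ne0$ and $x_1\ne0$. Start from any expression $y=\sum_jb_jx_j$. For $j\ge2$, the coset $b_j+Ax_1$ is dense by (a), so it contains some $a_j=b_j+s_jx_1$ with $\|a_j\|\le\|y\|$. Put $a_1=b_1-\sum_{j\ge2}s_jx_j$. Then $y=\sum_ja_jx_j$, and
$$|\sigma(a_1)|\le\|y\|\Big(1+\sum_{j\ge2}\|x_j\|\Big)\Big/|\sigma(x_1)|.$$
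The denominator is nonzero because $\sigma$ is injective. ∎

### B Proofs of Section 3

*Proof of Lemma 7.* Derivations can be concatenated, reversed and placed in contexts. So $d_E$ is a compositional distance, and it satisfies the axioms. Any other such distance is at most $d_E$ by the triangle inequality.

The judgements with $d_E(\Phi,\Psi)\le\varepsilon$ contain $E$ and are closed under the rules of [13]. Conversely, the rules for reflexivity, symmetry and composition derive every instance of an axiom. The triangle rule joins instances into derivations, and the join and monotonicity rules reach every $\varepsilon\ge d_E(\Phi,\Psi)$. ∎

We record one test for repeated use.

**Lemma B.1.** For Pauli strings $u,v$, some context over circuits sends every channel $\Theta$ of the corresponding type to the coin of bias $\Theta_{uv}$.

*Proof.* If $v$ is not the identity, draw a fair sign $s$ and prepare the stabiliser state $2^{-n}(1+sv)$. Otherwise put $s=1$ and prepare the maximally mixed state. Apply $\Theta$ and measure $u$, obtaining a sign $s'$. The expectation of $ss'$ is $\Theta_{uv}$. Output $0$ exactly when $ss'=1$. ∎

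*Proof of Lemma 8.* (a) We first implement a choice between $\Theta_0$ and $\Theta_1$ controlled by a classical bit. Prepare a dummy input register, and swap it with the true input if the bit is $1$. Apply $\Theta_0\otimes\Theta_1$, swap the outputs if the bit is $1$, and discard the second output. Controlled swaps are Clifford+Toffoli circuits. Supplying the bit from a coin gives the required context.

(b) Pad $K_0$ and $K_1$ so that they pass the same number of wires around their argument. Toss $c_p$ and use the outcome to select the first half of $K_0$ or of $K_1$. Keep the outcome while the argument is applied, and then use it to select the matching second half.

(c) This is immediate when $G$ consists of all unitaries. Otherwise we use an argument familiar from Krivine's representation theorem [12] and from Bernoulli factories [9].

The set of biases of coins that are circuits contains $0$ and $1$. It is closed under negation, under midpoints, and under products (take the exclusive or of independent coins). By Lemma B.1 it contains the entries of all circuits. So for each $a\in A$ it contains $2^{-l}a$ for all large $l$. It follows that $A$ is generated over $\mathbb Z[1/2]$ by probabilities of coins that are circuits.

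Choose finitely many such probabilities $\mathbf p=(p_1,\dots,p_k)$ so that $A'=\mathbb Z[1/2][\mathbf p]$ contains $p$ and has fraction field $\mathbb F$. The kernel of the evaluation map $\mathbb Z[1/2][t_1,\dots,t_k]\to A'$ is finitely generated. Let $q$ be the sum of the squares of its generators, scaled by a power of $\frac12$ so that $q\le1$ on $[0,1]^k$. The real zeros of $q$ correspond to homomorphisms $A'\to\mathbb R$. As in Lemma 3(a), these extend to $\mathbb F$, so the zeros are the points $\sigma(\mathbf p)$ with $\sigma\in\Omega$.

Take a polynomial $f_0$ over $\mathbb Z[1/2]$ with $f_0(\mathbf p)=p-\frac12$. By hypothesis, $|f_0|<\frac12$ at the zeros of $q$. So $q$ is bounded away from $0$ on the compact part of the cube where $|f_0|\ge\frac12$. For large $l$, the polynomial
$$f=\tfrac12+f_0\,(1-q)^l$$
therefore satisfies $0<f<1$ on $[0,1]^k$, and $f(\mathbf p)=p$.

For large $r$, expand $f$ in the Bernstein basis:
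$$f=\sum_{\mathbf j\in\{0,\dots,r\}^k}b_{\mathbf j}\prod_it_i^{j_i}(1-t_i)^{r-j_i}.$$
The identity $t^a=\sum_j\binom{r-a}{j-a}t^j(1-t)^{r-j}$ shows that $b_{\mathbf j}\in\mathbb Z[1/2]$. It also shows that $b_{\mathbf j}/\prod_i\binom r{j_i}=f(\mathbf j/r)+O(1/r)$, uniformly in $\mathbf j$. Hence $0\le b_{\mathbf j}\le\prod_i\binom r{j_i}$ for large $r$.

Now toss each coin $c_{p_i}$ exactly $r$ times. There are $\prod_i\binom r{j_i}$ outcomes in which coin $i$ shows $j_i$ ones for every $i$. Assign to these outcomes dyadic numbers in $[0,1]$ that sum to $b_{\mathbf j}$. Using fair bits, output $1$ with the probability assigned to the observed outcome. The result is $c_{f(\mathbf p)}=c_p$. ∎

*Proof of Lemma 9.* Enumerate $\Omega=\{\sigma_1,\dots,\sigma_r\}$. By Proposition 2(a), there are Clifford+Toffoli contexts $K_i$ with $K_i[P^{\sigma_i}]$ within $\gamma/2$ of $Q_{\sigma_i}$. Conjugation fixes these contexts, so $K_i[P]^\sigma=K_i[P^\sigma]$ for all $\sigma$.

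By Lemma 3(a), choose $p_i\in A$ with all conjugates in $(0,1)$, close to $1$ at $\sigma_i$ and close to $0$ at the other places. Put $K^{(1)}=K_1$ and $K^{(i)}=(1-p_i)K^{(i-1)}+p_iK_i$. These are contexts over circuits by Lemma 8. At the place $\sigma_i$, the weight of $K_i$ in $K^{(r)}$ can be made arbitrarily close to $1$. Take $K=K^{(r)}$. ∎

*Proof of Lemma 10.* Write $P=(\Phi,\Psi)$. Let $\mathcal M\subseteq A^2$ consist of those $(y,z)$ for which the pair of coins with biases $y$ and $z$ is an instance of $P$ over circuits. It contains $(0,0)$ and $(1,1)$. By Lemma B.1 it contains every $(\Phi_{uv},\Psi_{uv})$. It is closed under midpoints by Lemma 8(b). It is also closed under multiplication by any $a\in A$ with $\|a\|<1$: take the exclusive or with a coin of bias $a$, which is a circuit by Lemma 8(c). Consequently $\mathcal M$ contains every $A$-linear combination of $(1,1)$ and the $(\Phi_{uv},\Psi_{uv})$ whose coefficients have small enough norm.

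Suppose that $y,z$ have small norm and $z-y\in I(P)$. By Lemma 3(c), we can write $z-y=\sum a_{uv}(\Psi_{uv}-\Phi_{uv})$ with small $a_{uv}$. Then $a_0=y-\sum a_{uv}\Phi_{uv}$ is also small, and
$$(y,z)=a_0(1,1)+\sum a_{uv}(\Phi_{uv},\Psi_{uv})\in\mathcal M.$$

Now pass to the target type $n\to m$. Let $e_{uv}$ be a matrix unit, with $u$ different from the identity. The maps
$$(D\pm e_{uv})(\rho)=2^{-m}\big(\mathrm{Tr}(\rho)\,1\pm\mathrm{Tr}(v\rho)\,u\big)$$
are circuits: measure $v$ with outcome $s$ and prepare $2^{-m}(1\pm su)$. By Lemma 8(a), the pair $(D+ye_{uv},D+ze_{uv})$ is an instance of $P$ whenever $(y,z)\in\mathcal M$.

Let $2^l$ be at least the number of such positions $(u,v)$. If $c$ is small enough, then $2^l(Y_{uv},Z_{uv})\in\mathcal M$ at each position. Take the corresponding contexts, add copies of the constant context $D$ until there are $2^l$, and average them by Lemma 8(b). The result sends $P$ to $(D+Y,D+Z)$. ∎

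*Proof of Lemma 14.* Prepare $n$ Bell pairs, apply the argument to one half, undo the preparation, measure all qubits and output their disjunction. This context sends $\mathrm{id}_n$ to $c_0$ and $\Theta$ to some $c_q$. We have $q\ne0$, because a channel is determined by its Choi state. By Lemma 3, $0<\sigma(q)\le1$ for all $\sigma$. Conjunction with a fair bit gives $N_\eta$ for the noise level $\eta=q/2$.

This also proves one direction of the equivalence. For the other, $(\mathrm{id}_1,(\mathrm{id}_1)_\eta)$ is an instance of $N_\eta$ with distinct components. ∎

### C Proofs of Section 4

*Proof of Lemma 16.* Write $Q=(\Phi,\Psi)$ and $\delta=\delta(Q)$. By padding, we may assume that $\delta>0$ and that $t_j=\delta(P_j)>0$ for every $P_j$ in $L=(P_1,\dots,P_k)$.

Take an optimal $Z$ in Proposition 2(b). Adding $2^{-m}\,1\otimes(\delta\cdot1-\mathrm{Tr}_{\rm out}Z)$ to it, where $m$ is the number of output qubits, we may assume that $\mathrm{Tr}_{\rm out}Z=\delta\cdot1$. Then $Z/\delta$ and $(Z-J(\Psi-\Phi))/\delta$ are the Choi matrices of channels $\Gamma$ and $\Lambda$, and
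$$\Psi-\Phi=\delta\,(\Gamma-\Lambda).$$

Put $t=\sum_jt_j$, $s_j=(t_1+\dots+t_j)/t$ and $x=(1-\eta)\delta/t$. The hypothesis gives $x\le\eta/2$. Define
$$\Theta_j=(1-\eta)\big((1-s_j)\Phi+s_j\Psi\big)+\tfrac\eta2(\Gamma+\Lambda).$$
Then $\Theta_j-\Theta_{j-1}=t_jx(\Gamma-\Lambda)$. Moreover, $\Theta_j+y(\Gamma-\Lambda)$ is a channel whenever $|y|\le\eta/2$.

An optimal test shows that $(c_p,c_{p+t_j})$ is an instance of $P_j$ for some $p$. Apply Lemma 8(a) to the two channels
$$\Theta_{j-1}-px(\Gamma-\Lambda)\qquad\text{and}\qquad\Theta_{j-1}+(1-p)x(\Gamma-\Lambda).$$
The resulting context sends $c_q$ to $\Theta_{j-1}+(q-p)x(\Gamma-\Lambda)$. So $(\Theta_{j-1},\Theta_j)$ is an instance of $P_j$. Finally, by Lemma 8(a), $(\Phi,\Theta_0)$ is an instance of $N_\eta$ and $(\Theta_k,\Psi)$ is an instance of $N_\eta^{\rm op}$. ∎

*Proof of Lemma 22.* All contexts in this proof are over channels, and we denote a unitary channel by its unitary. Put $R_\theta=\mathrm{diag}(e^{i\theta},e^{-i\theta})$.

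*Step 1: a unitary pair $P$ with $B(P)=\theta$ has $(\mathrm{id},R_\theta)$ as an instance.* We may assume $P=(\mathrm{id},U)$ and $\theta>0$. Then $\cos\theta=\min_\rho|\mathrm{Tr}\,\rho U|$ is the distance from $0$ to the convex hull of the spectrum of $U$.

If $\theta<\pi/2$, the shortest arc containing the spectrum has length $2\theta$. Restricting to the span of two eigenvectors belonging to its endpoints gives $(\mathrm{id},R_\theta)$. If $\theta=\pi/2$, some input produces orthogonal outputs. Then $(c_0,c_1)$ is an instance of $P$, and by Lemma 8(a) so is every pair.

*Step 2: if $h$ is Hermitian with spectrum in $[-2\theta,2\theta]$, then $(P,P)$ derives $(\mathrm{id},e^{ih})$.* As $w$ ranges over the connected group $SU(2)$, the trace of $R_\theta wR_\theta w^\dagger$ takes the values $2\cos2\theta$ and $2$, and hence every value between them. Elements of $SU(2)$ with equal traces are conjugate. So for $|t|\le2\theta$, the matrix $R_t$ is a product of two conjugates of $R_\theta$.

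Diagonalise $h=\sum_at_a|a\rangle\langle a|$ and apply this for each $a$. We obtain
$$\sum_a|a\rangle\langle a|\otimes R_{t_a}=U_1U_2,$$
where $U_1$ and $U_2$ are unitarily conjugate to $1\otimes R_\theta$. By Step 1, $(\mathrm{id},U_2)$ and $(U_2,U_1U_2)$ are instances of $P$. Preparing the last qubit in $|0\rangle$ and discarding it afterwards turns $(\mathrm{id},U_1U_2)$ into $(\mathrm{id},e^{ih})$.

*Step 3: every pair $Q$ is an instance of some $(\mathrm{id},e^{ih})$, where $h$ has spectrum in $[-B(Q),B(Q)]$.* Take Stinespring isometries $V,W$ as in Proposition 2(c), defined on the input space $\mathcal H$. Apply Proposition 2(d) to the contraction $V^\dagger W$. This gives a unitary $U$ on $\mathcal H\oplus\mathcal H$ with
$$V_0^\dagger UV_0=V^\dagger W,\qquad U+U^\dagger\ge2\cos B(Q),$$
where $V_0$ is the inclusion of the first summand. The inequality shows that $U=e^{ih}$ with $h$ as required.

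The equality shows that $V_0x+UV_0y\mapsto Vx+Wy$ is a well-defined isometry on a subspace of $\mathcal H\oplus\mathcal H$. Extend it to a channel by measuring membership of this subspace and outputting a fixed state on its complement. Then trace out the environment. Precomposition with $V_0$ and postcomposition with this channel send $(\mathrm{id},U)$ to $Q$.

*Conclusion.* Since $B(Q)\le2\sum_jB(P_j)$, we can write $h=\sum_jh_j$, where each $h_j$ is a nonnegative multiple of $h$ with spectrum in $[-2B(P_j),2B(P_j)]$. The $h_j$ commute. By Step 2, $(P_j,P_j)$ derives
$$\big(e^{i(h_1+\dots+h_{j-1})},\ e^{i(h_1+\dots+h_j)}\big).$$
Concatenating these derivations gives $(\mathrm{id},e^{ih})$, and Step 3 gives $Q$. ∎
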